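\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\rC}{{\rm C}}
\newcommand{\rM}{{\rm M}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rV}{{\rm V}}
\newcommand{\rW}{{\rm W}}
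\newcommand{\rk}{{\rm rk}}
\newcommand{\her}{{\rm her}}
\newcommand{\DF}{{\rm DF}}
\newcommand{\LDF}{{\rm LDF}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\begin{document}

\title[Malcolmson semigroups of $C^*$-algebras]{Malcolmson semigroups and Sylvester rank functions of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all Sylvester matrix rank functions of an arbitrary unital $C^*$-algebra. They are growth rates of Fuglede--Kadison determinants, taken with respect to those quasitraces on an algebra of slowly varying functions which are linear on a canonical ideal. All Sylvester matrix rank functions are shown to be dimension functions exactly when the set of dimension functions is finite-dimensional. We also characterise when the natural map from the matrix Malcolmson semigroup onto the Cuntz semigroup is injective; among finite $C^*$-algebras this singles out the finite-dimensional ones. A question of Hung and Li is answered in the negative.
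\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S-introduction}

There are two ways to assign ranks to matrices over a unital $C^*$-algebra $\cA$. The dimension functions of Cuntz \cite{Cuntz} take the norm topology into account. They are the states of the Cuntz semigroup $\rW_\rC(\cA)$, and they form a compact convex set $\DF(\cA)$. Blackadar and Handelman \cite{BH} identified the subset $\LDF(\cA)$ of lower semicontinuous ones with the normalized quasitraces of $\cA$. The Sylvester matrix rank functions, which go back to Malcolmson \cite{Malcolmson}, depend only on the ring structure. They form a compact convex set $\Pb(\cA)$.

Hung and Li \cite{HL} realised $\Pb(\cA)$ as the state space of the matrix Malcolmson semigroup $\rW_\rM(\cA)$. They proved that $\rW_\rM(\cA)$ maps naturally onto $\rW_\rC(\cA)$, so that $\DF(\cA)\subseteq \Pb(\cA)$. For $\cA=C([0,1])$ they showed that this map is not injective and that the inclusion is proper. They also proposed a description of $\Pb(\cA)$ in terms of positive matrices \cite[Question 5.9]{HL}. Recently Liu and Zhang \cite{LZ} proved that $\Pb(\cA)$, when nonempty, is a Choquet simplex having $\DF(\cA)$ as a closed face. These results do not say what the elements of $\Pb(\cA)$ are, or for which $\cA$ the two theories differ. We settle both problems for all unital $C^*$-algebras.

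Our main result is Theorem~\ref{T-main}. Let $\cS$ be the $C^*$-algebra of bounded functions $[1,\infty)\to\cA$ which are uniformly continuous in $\log t$, modulo those vanishing at infinity. A matrix $A$ over $\cA$ gives a matrix $\widehat A(t)=|A|^{1/t}$ over $\cS$. Let $\cJ$ be the smallest closed ideal of $\cS$ modulo which every $\widehat A$ is a projection. We prove that the Sylvester matrix rank functions for $\cA$ are exactly the functions
$$\rk_\tau(A)=\tau\Big(t\mapsto \frac{1}{2t}\log(1+e^{2t}A^*A)\Big),$$
where $\tau$ is a normalized quasitrace on $\cS$ which is linear on $\cJ$. Moreover, each of them is in a unique way the sum of a part given by a trace on $\cJ$ and a part which is invariant under taking powers of positive matrices. The formula is a continuous counterpart of the truncated valuations in the work of Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}. If $\cA$ is commutative, or exact with finite radius of comparison, it shows that all Sylvester matrix rank functions are limits of averages of rescaled logarithms of Fuglede--Kadison determinants \cite{FK} for tracial states of $\cA$ itself (Corollary~\ref{C-FK}).

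The answer to \cite[Question 5.9]{HL} turns out to be negative (Example~\ref{E-question}). One obstruction is a missing convexity condition. A deeper one is that the Sylvester axioms force linearity on $\cJ$. This is a real restriction, since a quasitrace which is not a trace has recently been constructed \cite{OpenAI}.

We then locate the exact boundary between the two theories. One has $\Pb(\cA)=\DF(\cA)$ if and only if $\DF(\cA)$ is finite-dimensional, and also if and only if $\DF(\cA)=\LDF(\cA)$ (Theorem~\ref{T-dimension}). Thus every $\cA$ with infinitely many extreme tracial states, simple or not, has a Sylvester matrix rank function which is not a dimension function. The map $\rW_\rM(\cA)\to\rW_\rC(\cA)$ is injective if and only if each positive matrix $a$ is Cuntz equivalent to some $(a-\eps)_+$. For finite $\cA$ this means that $\cA$ is finite-dimensional (Theorem~\ref{T-injective}).

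Two tools are needed. The first turns Cuntz comparison at every scale into an algebraic factorization (Lemma~\ref{L-comparison}). It is a scale-preserving version of \cite[Proposition 3.2]{LZ}. The second is an approximate form, valid in every unital $C^*$-algebra, of Thompson's conjecture relating singular values of products to spectra of sums (Theorem~\ref{T-Thompson}). For complex matrices that conjecture is a theorem of Klyachko \cite{Klyachko}; see also \cite{AMW}, and \cite{BCDL} for finite von Neumann algebras. One half of Theorem~\ref{T-Thompson} shows that linearity on $\cJ$ is necessary, and the other half that it is sufficient.

Section~\ref{S-prelim} fixes notation and states the results we quote. The two semigroups are compared in Section~\ref{S-comparison}. Section~\ref{S-classification} contains the classification, and Section~\ref{S-dimension} applies it to dimension functions. Theorem~\ref{T-Thompson} is proved in Appendix~\ref{S-Thompson}, which is independent of the rest.

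\section{Preliminaries} \label{S-prelim}

The letters $\cA$ and $\cB$ always stand for nonzero unital $C^*$-algebras, represented faithfully and unitally on Hilbert spaces when convenient. We write $M(\cA)$ for the rectangular matrices over $\cA$ and $M(\cA)_+$ for the positive square ones. We put $|A|=(A^*A)^{1/2}$, and $\oplus$ is the block diagonal sum. Following \cite{AABPV}, we write $A\preceq_1B$ if $A=CBD$ for some $C,D\in M(\cA)$. For instance, $A+B\preceq_1A\oplus B$.

\subsection{Cuntz comparison}

One writes $A\preceq_\rC B$ if $A$ is a norm limit of matrices $CBD$. The classes $\langle A\rangle$ of the associated equivalence relation $\sim_\rC$ form the ordered monoid $\rW_\rC(\cA)$ under $\oplus$. One has $A\sim_\rC|A|$, and $\langle a+b\rangle=\langle a\rangle+\langle b\rangle$ for orthogonal positive $a,b$. For commuting positive matrices, inclusion of open supports implies Cuntz subequivalence. For $\eps>0$ put
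$$N_\eps(A)=\langle(|A|-\eps)_+\rangle.$$
Polar decomposition gives $N_\eps(A)=N_\eps(A^*)$. Let $\her(a)$ be the hereditary subalgebra generated by $a$. Combining \cite[Proposition 2.4]{Rordam} with polar decomposition gives the next lemma.

\begin{lemma} \label{L-Rordam}
For $a,b\in M(\cA)_+$, one has $a\preceq_\rC b$ if and only if $(a-\eps)_+\preceq_\rC b$ for all $\eps>0$. In that case, for each $\eps>0$ there are $\delta>0$ and a partial isometry $v$ over $\cA^{**}$ with the following property. For every positive $x\in\her((a-\eps)_+)$, the matrix $w=vx^{1/2}$ lies in $M(\cA)$ and satisfies
$$w^*w=x,\qquad ww^*=vxv^*\in\her((b-\delta)_+).$$
In particular, $x\preceq_1b$.
\end{lemma}

\subsection{Malcolmson semigroup and states}

Let $\preceq_\rM$ be the preorder on $M(\cA)$ generated by $\preceq_1$ and the relations
$A\oplus B\preceq_\rM\left[\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right]$.
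Its equivalence classes form the {\it matrix Malcolmson semigroup} $\rW_\rM(\cA)$ \cite[Definition 3.1]{HL}. A {\it Sylvester matrix rank function} is a function $\rk:M(\cA)\to\Rb_{\ge0}$ which is additive for $\oplus$, monotone for $\preceq_\rM$, and satisfies $\rk(1)=1$. A {\it dimension function} is defined in the same way with $\preceq_\rC$. Elementary operations carry $\left[\begin{smallmatrix}YZ&Y\\0&XY\end{smallmatrix}\right]$ to $Y\oplus XYZ$, so each $\rk\in\Pb(\cA)$ satisfies the Frobenius inequality
\begin{equation} \label{E-Frobenius}
\rk(XY)+\rk(YZ)\le\rk(Y)+\rk(XYZ).
\end{equation}
We quote the following from \cite[Propositions 5.2, 5.7 and 5.12]{HL}.

\begin{proposition} \label{P-HL}
One has $\DF(\cA)\subseteq\Pb(\cA)$. Let $\rk\in\Pb(\cA)$. Then $\rk(A)=\rk(|A|)$, and $\theta\mapsto\rk(|A|^\theta)$ is continuous on $(0,\infty)$. The function $\rk'(A)=\sup_{\eps>0}\rk((|A|-\eps)_+)$ belongs to $\LDF(\cA)$, and $\rk'\le\rk$.
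\end{proposition}

Let $\rW$ be a partially ordered abelian monoid with least element $0$. An element $v$ is an {\it order-unit} if each element lies below a multiple of $v$. A {\it state} is an additive order-preserving map $\rW\to\Rb_{\ge0}$ sending $v$ to $1$.

\begin{lemma} \label{L-states}
Let $\rW$ and $v$ be as above.
\begin{enumerate}
\item Each state of a submonoid containing $v$ extends to a state of $\rW$.
\item Let $x\in\rW$ and $\beta>0$. Suppose that $nx\le n'v$ implies $n'\ge\beta n$, for all $n\in\Nb$ and $n'\in\Zb_{\ge0}$. Then $\omega(x)\ge\beta$ for some state $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \cite[Corollary 2.7]{BR}. In (2), a relation $(n+1)v\le nv$ would put all multiples of $x$ below $nv$, so there is none. By \cite[Corollary A.3]{HL}, the maximum of $\omega(x)$ over all states is then the infimum of $(n-k)/m$ over the relations $mx+kv\le nv$. Such a relation forces $n\ge k$, and by iteration it gives $lmx\le(l(n-k)+k)v$ for all $l\in\Nb$. Hence $(n-k)/m\ge\beta$.
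\end{proof}

\subsection{Quasitraces} \label{SS-quasitrace}

A {\it quasitrace} on $\cB$ is a function $\tau:M(\cB)_+\to\Rb_{\ge0}$ which is additive on commuting pairs and satisfies $\tau(X^*X)=\tau(XX^*)$ for all $X\in M(\cB)$. It is {\it normalized} if $\tau(1)=1$. These are the bounded $2$-quasitraces of \cite{BH}, extended to matrices. We use the following facts from \cite[Section II]{BH} and \cite[Section 3]{Haagerup}. Quasitraces are order-preserving and norm-continuous. The set $\{x:\tau(x^*x)=0\}$ is a closed ideal, and $\tau$ descends to the quotient by it. The formula $d_\tau(X)=\lim_n\tau(|X|^{1/n})$ gives an affine bijection from the normalized quasitraces onto $\LDF(\cB)$. Note also that the quasitraces with a given value at $1$ form a compact set for pointwise convergence.

We call $\tau$ {\it linear on} a closed ideal $\cJ$ if it is additive on $M_m(\cJ)_+$ for every $m$. Then $\tau|_\cJ$ is a bounded trace. Its {\it canonical extension} is the trace $\tau_1(x)=\lim_i\tau(x^{1/2}u_ix^{1/2})$ on $\cB$, where $(u_i)$ is an approximate unit of $\cJ$. At each matrix level $\tau_1\le\tau$. Therefore
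\begin{equation} \label{E-split}
\tau=\tau_1+\tau_0,
\end{equation}
where $\tau_0$ is a quasitrace vanishing on $\cJ$.

Let $\cA_\infty$ be the $C^*$-algebra of all bounded functions $[1,\infty)\to\cA$, modulo those tending to $0$ at infinity. We denote a function and its class by the same symbol. Let $\rW_\infty$ be the monoid of germs at infinity of functions $[1,\infty)\to\rW_\rC(\cA)$ which are bounded by a multiple of $\langle1\rangle$. It is ordered by comparison at all large $t$, and the constant $\langle1\rangle$ is an order-unit.

\begin{lemma} \label{L-infty}
The following hold.
\begin{enumerate}
\item For each state $\omega$ of $\rW_\infty$ there is a normalized quasitrace $\sigma$ on $\cA_\infty$ with $d_\sigma(x)=\sup_{\delta>0}\omega(t\mapsto N_\delta(x(t)))$.
\item Let $x,y$ be bounded functions with values in $M_m(\cA)_+$, and let $\delta>0$. If $x(t)\preceq_\rC(y(t)-\delta)_+$ for all large $t$, then $x\preceq_\rC y$ over $\cA_\infty$.
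\end{enumerate}
\end{lemma}
\begin{proof}
(1). The map $x\mapsto\omega(t\mapsto\langle x(t)\rangle)$ is a dimension function for the algebra of bounded functions. By Proposition~\ref{P-HL} the stated formula defines a lower semicontinuous one. It vanishes on the functions tending to $0$, so its quasitrace descends to $\cA_\infty$.

(2). Given $\eps>0$, choose $w(t)$ for large $t$ with $w(t)^*w(t)=(x(t)-\eps)_+$ and $w(t)w(t)^*\in\her((y(t)-\delta)_+)$. Then $w$ is bounded and $w(t)w(t)^*\le\delta^{-1}\|x(t)\|y(t)$. Hence $(x-\eps)_+\preceq_\rC y$.
\end{proof}

\section{Malcolmson comparison and Cuntz comparison} \label{S-comparison}

In this section we relate $\preceq_\rM$ to the behaviour of $N_\eps$ as $\eps\to0$. This decides when the two semigroups agree, and it prepares for Section~\ref{S-classification}. Recall that $\cA$ is {\it finite} if all isometries in $\cA$ are unitary.

\begin{theorem} \label{T-injective}
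The following are equivalent:
\begin{enumerate}
\item the natural map $\rW_\rM(\cA)\to\rW_\rC(\cA)$ is injective;
\item for every $a\in M(\cA)_+$ there is an $\eps>0$ with $a\sim_\rC(a-\eps)_+$;
\item the relations $\preceq_1$, $\preceq_\rM$ and $\preceq_\rC$ coincide.
\end{enumerate}
When $\cA$ is finite, they hold if and only if $\cA$ is finite-dimensional.
\end{theorem}

The proof uses an intermediate relation.

\begin{definition} \label{D-polynomial}
Write $A\preceq_\rP B$ if there is a $\theta>0$ such that $N_\eps(A)\le N_{\eps^\theta}(B)$ for all sufficiently small $\eps>0$. This preorder is compatible with $\oplus$. Denote the ordered monoid of its equivalence classes by $\rW_\rP(\cA)$.
\end{definition}

\begin{lemma} \label{L-polynomial}
If $A\preceq_\rM B$, then $A\preceq_\rP B$.
\end{lemma}
\begin{proof}
Suppose that $x\ge0$ and $\|T\xi\|\ge2\eta\|\xi\|$ for all $\xi$ in the range of $x$, where $\eta>0$. Then $3\eta^2x^2\le x(T^*T-\eta^2)_+x$, and so $\langle x\rangle\le N_\eta(T)$.

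If $A=CB$, this applies to $x=(|A|-\eps)_+$, $T=B$ and $\eta=\eps^2$, for small $\eps$. The case $A=BD$ follows by taking adjoints. Finally let $T=\left[\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right]$ and $x=(|A\oplus B|-\eps)_+$. For $\xi=(\xi_1,\xi_2)$ in the range of $x$ we have
$$\eps\|\xi_2\|\le\|T\xi\|,\qquad \eps\|\xi_1\|\le\|T\xi\|+\|C\|\,\|\xi_2\|.$$
For small $\eps$ we may therefore take $\eta=\eps^3$. Thus $A\oplus B\preceq_\rP T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-injective}]
(3)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2). Suppose that $a$ violates (2). By Lemma~\ref{L-Rordam} there are $1>\eps_1>\eps_2>\cdots\to0$ with $N_{\eps_{k+1}}(a)\not\le N_{\eps_k}(a)$ for all $k$. Take a homeomorphism $f$ of $[0,\infty)$ with $f(\eps_k)=\eps_{k+1}^k$. Then $f(a)\sim_\rC a$. For $k\ge\theta$ we have $N_{\eps_{k+1}^\theta}(f(a))\le N_{\eps_k}(a)$. Hence $a\not\preceq_\rP f(a)$, and $a\not\preceq_\rM f(a)$ by Lemma~\ref{L-polynomial}.

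(2)$\Rightarrow$(3). We first show, by an Eilenberg swindle, that each $c\in M(\cA)_+$ satisfies
\begin{equation} \label{E-swindle}
c\preceq_1(c-\delta)_+\oplus(c-\delta)_+
\end{equation}
whenever $\delta$ is so small that $c\preceq_\rC(c-3\delta)_+$. A dyadic partition of unity gives $c=\sum_{k\ge0}g_k(c)$ with continuous $g_k\ge0$, where $g_0$ is supported in $(\delta,\infty)$, the other $g_k$ have compact support in $(0,2\delta)$, and $\sum_k\|g_k(c)\|^{1/2}<\infty$. Let $h\ge0$ be continuous, equal to $0$ on $[0,2\delta]$ and to $1$ on $[3\delta,\infty)$. For $k\ge1$ let $h_k\ge0$ be continuous, equal to $0$ near $0$ and to $1$ on the supports of $g_k$ and $h$. Lemma~\ref{L-Rordam} gives $v_k$ with $v_k^*v_k=h_k(c)$ and $h(c)v_k=v_k$. Then $v_i^*v_iv_j=v_j$ and $g_i(c)^{1/2}v_j=0$ for all $i,j\ge1$. So the elements
$$y_k=v_1\cdots v_k\,g_k(c)^{1/2}\qquad(k\ge1)$$
satisfy $y_k^*y_k=g_k(c)$, and $y_k^*y_l=0$ for $k\ne l$. Their sum $y$ converges in norm, and $c=g_0(c)+y^*h(c)y$. Both $g_0(c)$ and $h(c)$ are multiples of $(c-\delta)_+$, so \eqref{E-swindle} follows.

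Since $A\preceq_1|A|^{1/2}$ and $B^*B\preceq_1B$, it is enough to prove $a\preceq_1b$ for positive $a\preceq_\rC b$. Take $\eps$ with $a\sim_\rC(a-\eps)_+$, and put $c=\min(a,\eps-a)_+$. As $c$ is orthogonal to $(a-\eps)_+$, we get $\langle a\rangle+\langle c\rangle\le\langle a\rangle$. Hence $a\oplus c\oplus c\preceq_\rC b$. Also $a-c$ is a multiple of $(a-\delta)_+$ when $\delta<\eps/2$. For small $\delta$, \eqref{E-swindle} and Lemma~\ref{L-Rordam} now give
$$a\preceq_1(a-c)\oplus c\preceq_1((a\oplus c\oplus c)-\delta)_+\preceq_1b.$$

Finite-dimensional algebras satisfy (2). Suppose that $\cA$ is infinite-dimensional and satisfies (2). There is an $a\in\cA_+$ whose spectrum accumulates at $0$. Take $\eps$ as in (2). Choose $0<\eta<\eps$ and a nonzero positive $y=g(a)$ with $g$ supported in $(\eta,\eps)$. As $(\eta-a)_++a$ is invertible,
$$\langle1\rangle+\langle y\rangle\le\langle(\eta-a)_+\rangle+\langle(a-\eps)_+\rangle+\langle y\rangle\le\langle1\rangle.$$
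By Lemma~\ref{L-Rordam} there is a row $w=(s,r)$ with $w^*w=1\oplus y'$ and $y'\ne0$. Then $s^*s=1$, $s^*r=0$ and $r\ne0$. So $\cA$ is not finite.
\end{proof}

The next lemma goes in the direction opposite to Lemma~\ref{L-polynomial}. The device of correcting $n$ embeddings by rotations through one spare block is that of \cite[Proposition 3.2]{LZ}. Here the rotations also have to respect the spectral subspaces of $b$.

\begin{lemma} \label{L-comparison}
Let $a,b\in M_m(\cA)_+$ satisfy $N_\eps(a)\le N_\eps(b)$ for all sufficiently small $\eps$. Then
$$(a^\theta)^{\oplus n}\preceq_1b^{\oplus n}\oplus I_m$$
for all $\theta>1$ and $n\in\Nb$. Consequently $\rk(a)\le\rk(b)$ for every $\rk\in\Pb(\cA)$.
\end{lemma}
\begin{proof}
Let $M_m(\cA)$ act on $H$. Put $\eps_k=2^{-k}\eps_0$, with $\eps_0<1$ small. Let $E_k$ be the spectral subspace of $a$ for $[3\eps_k,\infty)$, and $F_k$ that of $b$ for $[\eps_k,\infty)$. Applying Lemma~\ref{L-Rordam} to $(a-\eps_k)_+\preceq_\rC(b-\eps_k)_+$, we find contractions $x_k\in M_m(\cA)$ with range in $F_k$ such that $x_k^*x_k$ is the identity on $E_k$. The unitary
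$$U_k=\begin{bmatrix}(1-x_kx_k^*)^{1/2}&x_k\\-x_k^*&(1-x_k^*x_k)^{1/2}\end{bmatrix}$$
sends $(0,\xi)$ to $(x_k\xi,0)$ for $\xi\in E_k$, and it fixes $F_k^\perp\oplus0$ pointwise. Thus $U_kU_{k+1}^*$ sends $(x_{k+1}\xi,0)$ to $(x_k\xi,0)$ for $\xi\in E_k$.

Let $W_k$ be the product, over $j=1,\dots,n$, of the copies of $U_kU_{k+1}^*$ acting on the coordinates $j$ and $n+1$ of $H^{n+1}$. Define $X_k:H^n\to H^{n+1}$ by $X_k(\xi_1,\dots,\xi_n)=(x_k\xi_1,\dots,x_k\xi_n,0)$, and put
$$Y_k=W_1\cdots W_{k-1}X_k\in M(\cA).$$
Since $W_kX_{k+1}=X_k$ on $E_k^n$, the operators $Y_{k+1}$ and $Y_k$ agree on $E_k^n$, where they are isometric. For $i<k$ the unitary $W_i$ fixes $(F_k^\perp)^n\oplus0$ pointwise. Hence the range of $Y_k$ lies in $F_k^n\oplus H$.

Put $\tilde a=a^{\oplus n}$ and $\tilde b=b^{\oplus n}\oplus I_m$. Let $Y$ be the partial isometry which agrees with $Y_k$ on $E_k^n$ for each $k$ and vanishes on $\ker\tilde a$. If $g$ is continuous and supported in $[3\eps_k,\infty)$, then $Yg(\tilde a)=Y_kg(\tilde a)$. By approximation, $Yg(\tilde a)\in M(\cA)$ for every continuous $g$ with $g(0)=0$.

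Fix $1<\theta'<\theta$. Write $\tilde a^{\theta'}=\sum_kg_k(\tilde a)$, with $g_k$ supported in $[3\eps_k,\infty)$ and $\|g_k(\tilde a)\|=O(\eps_k^{\theta'})$. By what we know about the range of $Y_k$,
$$Yg_k(\tilde a)=\tilde bZ_k,\qquad\text{where }Z_k=\max(\tilde b,\eps_k)^{-1}Y_kg_k(\tilde a).$$
As $\|Z_k\|=O(\eps_k^{\theta'-1})$, the sum $Z=\sum_kZ_k$ lies in $M(\cA)$. Then $\tilde a^\theta=(Y\tilde a^{\theta-\theta'})^*\,\tilde b\,Z$, which is the first assertion. It gives $n\,\rk(a^\theta)\le n\,\rk(b)+m$. Let $n\to\infty$, and then $\theta\to1$ using Proposition~\ref{P-HL}.
\end{proof}

Matrices of different sizes can be padded with zeros, so the last assertion applies to them too. Call $\rk\in\Pb(\cA)$ {\it power invariant} if $\rk(a^\theta)=\rk(a)$ for all $a\in M(\cA)_+$ and $\theta>0$.

\begin{proposition} \label{P-power}
The power invariant elements of $\Pb(\cA)$ are exactly the states of $\rW_\rP(\cA)$.
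\end{proposition}
\begin{proof}
We have $N_{\eps^\theta}(a^\theta)=N_\eps(a)$. So a state of $\rW_\rP(\cA)$ is power invariant, and it lies in $\Pb(\cA)$ by Lemma~\ref{L-polynomial}. Conversely, if $A\preceq_\rP B$ with exponent $\theta$, then $\rk(|A|^\theta)\le\rk(B)$ for all $\rk\in\Pb(\cA)$ by Lemma~\ref{L-comparison}.
\end{proof}

\begin{remark} \label{R-powers}
If $0\le b\le a$, then compressing $b-\eps\le(a-\eps)_+$ by $(b-\eps)_+$ gives $N_\eps(b)\le N_\eps(a)$. Lemma~\ref{L-comparison} thus yields $\rk(b^\theta)\le\rk(a^\theta)$ for all $\theta>0$. This removes the restriction $\theta\le2$ from \cite[Proposition 5.7(3)]{HL}.
\end{remark}

\section{Classification of Sylvester rank functions} \label{S-classification}

This section is devoted to the description of $\Pb(\cA)$ in Theorem~\ref{T-main}. We begin with the algebra which carries the parameters.

\begin{definition} \label{D-scale}
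The {\it scale algebra} $\cS\subseteq\cA_\infty$ consists of the classes of bounded functions which are uniformly continuous in $\log t$. For $A\in M(\cA)$, the function $t\mapsto|A|^{1/t}$ is Lipschitz in $\log t$, and it defines a positive contraction $\widehat A$ over $\cS$. Let $\cJ$ be the closed ideal of $\cS$ generated by the entries of all the matrices $\widehat A-\widehat A^{\,2}$. For a quasitrace $\tau$ on $\cS$ put
$$\rk_\tau(A)=\tau\big((1+\log\widehat A)_+\big)=\tau\Big(t\mapsto\frac1{2t}\log(1+e^{2t}A^*A)\Big).$$
\end{definition}

The two functions of $t$ appearing here differ by at most $(\log2)/2t$, so they have the same class.

\begin{theorem} \label{T-main}
For every unital $C^*$-algebra $\cA$ the following hold.
\begin{enumerate}
\item For a normalized quasitrace $\tau$ on $\cS$, one has $\rk_\tau\in\Pb(\cA)$ if and only if $\tau$ is linear on $\cJ$.
\item Every element of $\Pb(\cA)$ equals $\rk_\tau$ for such a $\tau$.
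\item For such $\tau$, the trace $\tau|_\cJ$ is determined by $\rk_\tau$. It is zero if and only if $\rk_\tau$ is power invariant.
\item Consider the pairs $(\tau_1,\omega)$, where $\tau_1$ is the canonical extension of a bounded positive trace on $\cJ$, the map $\omega:\rW_\rP(\cA)\to\Rb_{\ge0}$ is additive and order-preserving, and $\tau_1(1)+\omega(1)=1$. Then $(\tau_1,\omega)\mapsto\rk_{\tau_1}+\omega$ is a bijection from these pairs onto $\Pb(\cA)$.
\end{enumerate}
\end{theorem}

We set up some notation for the proof. For $\lambda>0$, the formula $(D_\lambda X)(t)=X(t/\lambda)$, read for large $t$, defines an automorphism of $\cS$. The map $\lambda\mapsto D_\lambda X$ is norm-continuous. For $a\in M(\cA)_+$ we have $D_\lambda\widehat a=\widehat a^{\,\lambda}=\widehat{a^\lambda}$, and hence $D_\lambda\cJ=\cJ$. For $a\in M_m(\cA)_+$ and a quasitrace $\tau$ on $\cS$, let $\mu_{\tau,a}$ be the measure of mass $m\tau(1)$ on $[0,\infty]$ such that
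$$\tau(g(-\log\widehat a))=\int g\,d\mu_{\tau,a}\qquad(g\in C([0,\infty])_+).$$
Then
\begin{equation} \label{E-measure}
\rk_\tau(a^\theta)=\int(1-\theta u)_+\,d\mu_{\tau,a}(u).
\end{equation}
Moreover, $\tau$ vanishes on $\cJ$ if and only if $\tau(\widehat a-\widehat a^{\,2})=0$ for all $a$, that is, if and only if every $\mu_{\tau,a}$ is concentrated on $\{0,\infty\}$.

Elements of $\cS$ can be recovered by sampling. Given $\delta>0$ and an integer $q\ge2$, put $f_\delta(u)=(1-\delta^{-1}|\log u|)_+$ and $t_{j,k}=e^{\delta(qk+j)}$. For $0\le j<q$ define $\Psi_j:M(\cA_\infty)\to M(\cS)$ by
$$\Psi_j(x)(t)=\sum_{k\ge0}f_\delta(t_{j,k}/t)\,x(t_{j,k}).$$
For each $t$ at most one term is nonzero. The elements $z_j=\Psi_j(1)$ are central, and their sum is $1$.

\begin{lemma} \label{L-sampling}
Let $\tau$ be a quasitrace on $\cS$.
\begin{enumerate}
\item For $X\in M(\cS)_+$, the sum $\sum_j\tau(\Psi_j(X))$ tends to $\tau(X)$ as $\delta\to0$, uniformly in $q$.
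\item $\tau$ extends to a quasitrace on $\cA_\infty$, which may be taken to be a trace if $\tau$ is one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $X$ have size $m$, and suppose that $\|X(t)-X(t')\|\le\eta$ whenever $|\log(t/t')|\le\delta$. Then $-\eta z_j\le z_jX-\Psi_j(X)\le\eta z_j$. Since $z_j$ is central, $\tau(z_jX)$ and $\tau(\Psi_j(X))$ differ by at most $\eta m\tau(z_j)$. The $z_jX$ commute with each other, so summing over $j$ gives an error of at most $\eta m\tau(1)$.

(2). We have $\Psi_j(x)\Psi_j(y)=z_j\Psi_j(xy)$, so $\Psi_j$ preserves commutation. Also $\Psi_j(x^*x)=w^*w$ and $\Psi_j(xx^*)=ww^*$, where $w$ is defined like $\Psi_j(x)$ with $f_\delta^{1/2}$ in place of $f_\delta$. Thus $\sum_j\tau\circ\Psi_j$ is a quasitrace on $\cA_\infty$, and it is a trace if $\tau$ is. Take a cluster point as $\delta\to0$.
\end{proof}

We can now prove that linearity on $\cJ$ is sufficient.

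\begin{lemma} \label{L-sufficient}
If a quasitrace $\tau$ on $\cS$ is linear on $\cJ$, then $\rk_\tau$ is additive for $\oplus$ and monotone for $\preceq_\rM$, and $\rk_\tau(1)=\tau(1)$.
\end{lemma}
\begin{proof}
Only monotonicity needs proof. By \eqref{E-split} we may assume that $\tau$ either vanishes on $\cJ$ or is a trace. Extend it to $\cA_\infty$ by Lemma~\ref{L-sampling}.

Suppose that $\tau$ vanishes on $\cJ$. Then $\rk_\tau(A)=\mu_{\tau,|A|}(\{0\})=d_\tau((\widehat A-s)_+)$ for every $0<s<1$. Let $A\preceq_\rM B$. Lemma~\ref{L-polynomial}, with $\eps=2^{-t}$, gives a $\theta>0$ such that
$$(|A|^{1/t}-2^{-1})_+\preceq_\rC(|B|^{1/t}-2^{-\theta})_+$$
for large $t$. By Lemma~\ref{L-infty}(2), $(\widehat A-2^{-1})_+\preceq_\rC(\widehat B-2^{-\theta-1})_+$ over $\cA_\infty$. Hence $\rk_\tau(A)\le\rk_\tau(B)$.

Suppose that $\tau$ is a trace. Let $\Gamma_m$ be the group of functions $x:[1,\infty)\to{\rm GL}_m(\cA)$ with $\|x(t)^{\pm1}\|\le e^{Kt}$ for some constant $K$. Put
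$$\Delta(x)=\tau\big(t\mapsto t^{-1}\log|x(t)|\big).$$
Theorem~\ref{T-Thompson}(2), applied at each $t$ with an error of norm at most $1$, shows that $\Delta$ is a homomorphism on $\Gamma_m$. It is additive for $\oplus$. It is monotone on positive functions, because the logarithm is operator monotone.

Write $Q_A=1+e^{2t}A^*A$, so that $2\,\rk_\tau(A)=\Delta(Q_A)$. From $Q_{CA}\le(1+\|C\|^2)Q_A$ we get $\rk_\tau(CA)\le\rk_\tau(A)$. Polar decomposition gives $\log Q_A=w^*w$ and $\log Q_{A^*}=ww^*$ at each $t$, so $\rk_\tau(A^*)=\rk_\tau(A)$. Thus $\rk_\tau$ is monotone for $\preceq_1$. For $T=\left[\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right]$ we have $Q_T=R^*(Q_A\oplus S)R$, where
$$R=\begin{bmatrix}1&e^{2t}Q_A^{-1}A^*C\\0&1\end{bmatrix},\qquad S=Q_B+e^{2t}C^*(1-e^{2t}AQ_A^{-1}A^*)C\ge Q_B.$$
Conjugation by $1\oplus(-1)$ inverts both $R$ and $R^*$, so $\Delta(R)=\Delta(R^*)=0$. Therefore $\rk_\tau(T)\ge\rk_\tau(A)+\rk_\tau(B)$.
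\end{proof}

For the remaining assertions we start from a rank function. Say that a normalized quasitrace $\sigma$ on $\cS$ {\it represents} $\rk\in\Pb(\cA)$ if
\begin{equation} \label{E-represent}
\mu_{\sigma,a}([0,u))=\rk(a^{1/u})\qquad\text{for all }a\in M(\cA)_+\text{ and }u>0.
\end{equation}

\begin{lemma} \label{L-represent}
Every $\rk\in\Pb(\cA)$ is represented by some $\sigma$.
\end{lemma}
\begin{proof}
The germs $t\mapsto N_{e^{-t}}(a)$, for $a\in M(\cA)_+$, form a submonoid of $\rW_\infty$ containing the order-unit. By Lemma~\ref{L-comparison}, sending such a germ to $\rk(a)$ is a well-defined state. Extend it to a state $\omega$ of $\rW_\infty$ by Lemma~\ref{L-states}(1). Take $\sigma$ as in Lemma~\ref{L-infty}(1), and restrict it to $\cS$. Then
$$\mu_{\sigma,a}([0,u))=d_\sigma((\widehat a-e^{-u})_+)=\sup_{0<u'<u}\omega\big(t\mapsto N_{e^{-t}}(a^{1/u'})\big)=\sup_{0<u'<u}\rk(a^{1/u'}).$$
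By Proposition~\ref{P-HL} this equals $\rk(a^{1/u})$.
\end{proof}

The next lemma is the source of linearity: derivatives of a rank function are additive. Fix $\rk\in\Pb(\cA)$, pairwise orthogonal positive contractions $c_k\in M_m(\cA)$, and positive numbers $t_k\to\infty$. Let $\cD$ be the unital $C^*$-algebra of bounded sequences $x=(x_k)$ in $M_m(\cA)$ with $x_kc_k=c_kx_k$ for all $k$. For $\theta>0$, $x\in\cD$ and $h\in\cD_+$ put
$$[x]_\theta=\sum_ke^{-\theta t_k}c_k^\theta x_k,\qquad r_\theta(x)=\rk([x]_\theta),\qquad E(h)=(e^{-t_kh_k})_k\in\cD.$$
By orthogonality the series converges in norm, and $[x]_\theta[y]_\eta=[xy]_{\theta+\eta}$.

\begin{lemma} \label{L-derivative}
For $h\in\cD_+$, the quotient $(r_\theta(1)-r_\theta(E(sh)))/s$ lies in $[0,m\|h\|/\theta]$ for all $s>0$, and it has a limit $\kappa_\theta(h)$ as $s\downarrow0$. This limit is nonincreasing in $\theta$, and it is additive and positively homogeneous in $h$.
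\end{lemma}
\begin{proof}
The function $\theta\mapsto r_\theta(y)$ is nonincreasing. It is midpoint convex by \eqref{E-Frobenius} for $[1]_\eta,[y]_\theta,[1]_\eta$. So it is convex and continuous on $(0,\infty)$. Apply the product inequality and \eqref{E-Frobenius} to $[x]_\eta,[y]_\theta,[z]_\eta$, and let $\eta\to0$. This gives
\begin{equation} \label{E-local}
r_\theta(xyz)\le r_\theta(y),\qquad r_\theta(xy)+r_\theta(yz)\le r_\theta(y)+r_\theta(xyz).
\end{equation}
Hence $s\mapsto r_\theta(E(sh))$ is nonincreasing and convex on $[0,\infty)$, and the quotient is nonnegative and monotone in $s$.

Put $c=(c_k)\in\cD$, and write $E_s$ for the central element $E(s1)$. Then $r_{\theta+s}(y)=r_\theta(E_sc^sy)$. For $h\le1$ we get
$$r_\theta(E(sh))\ge r_\theta(E_s)\ge r_{\theta+s}(1)\ge r_\theta(1)-sm/\theta.$$
The last step holds because $\theta\mapsto r_\theta(1)$ is convex with values in $[0,m]$. Rescaling $s$ now gives the bound for all $h$, the existence of the limit, and homogeneity. The second inequality in \eqref{E-local}, for the triple $E_\eta c^\eta,1,z$, says that $r_\theta(1)-r_\theta(z)$ is nonincreasing in $\theta$. So is $\kappa_\theta(h)$, therefore.

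For additivity, fix $\theta$, write $r=r_\theta$, and let $0\le h,h'\le1$ and $s>0$. Apply Theorem~\ref{T-Thompson}(1) to $-st_kh_k$ and $-st_kh_k'$ in the commutant of $c_k$. For each $k$ we can make the error so small that absorbing it into the last unitary moves that unitary by less than $1/2$. Thus
$$E(s(h+h'))=uE(sh)vE(sh')w,$$
with $u,v$ unitary and $w$ invertible in $\cD$. Put $x=E(sh)v$ and $y=E(sh')$. Then $r(x)=r(E(sh))$ and $r(xy)=r(E(s(h+h')))$. The elements $x'=v^*E(s(1-h))$ and $y'=E(s(1-h'))$ satisfy $x'x=yy'=E_s$. Using \eqref{E-local} for the triples $(x,1,y)$, $(x',x,y)$ and $(E_s,y,y')$, we obtain
\begin{align*}
r(x)+r(y)&\le r(1)+r(xy),\\
r(E_s)+r(xy)&\le r(x)+r(E_sy),\\
r(E_sy)+r(E_s)&\le r(y)+r(E_{2s}).
\end{align*}
Consequently
$$0\le r(1)+r(xy)-r(x)-r(y)\le r(1)-2r(E_s)+r(E_{2s}).$$
Divide by $s$ and let $s\downarrow0$. The middle term tends to $\kappa_\theta(h)+\kappa_\theta(h')-\kappa_\theta(h+h')$, and the right one tends to $2\kappa_\theta(1)-2\kappa_\theta(1)=0$.
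\end{proof}

\begin{lemma} \label{L-ideal}
Let $\sigma$ represent $\rk\in\Pb(\cA)$. Then $\sigma$ is linear on $\cJ$, its restriction to $\cJ$ depends only on $\rk$, and $\sigma(D_\lambda X)\le\lambda\sigma(X)$ for all $X\in M(\cJ)_+$ and $\lambda\ge1$.
\end{lemma}
\begin{proof}
We treat three successively larger classes of matrices.

Step 1. Take $c_k,t_k$ as above, and $h\in\cD_+$ with $c_kh_k=h_k$ for all $k$. For $f\in C_c((0,\infty))_+$ let $X(t)=\sum_kf(t_k/t)h_k$. Then $X\in M_m(\cS)_+$. We claim that
\begin{equation} \label{E-formula}
\sigma(X)=\int_0^\infty f(u)\,\kappa_{1/u}(h)\,\frac{du}{u^2}.
\end{equation}
Put $g(u)=\int_0^uf(y)\,dy/y$ and $a_s=[E(sh)]_1$. For every $t$ we have
$$g(-t^{-1}\log a_s)-g(-t^{-1}\log a_0)=\sum_k\Big(g\big(\tfrac{t_k}{t}(1+sh_k)\big)-g\big(\tfrac{t_k}{t}\big)\Big).$$
To see this, evaluate at a character of the commutative $C^*$-algebra generated by $1$ and all $c_k,h_k$. If the character kills every $h_k$, both sides vanish. If it does not kill $h_k$, it sends $c_k$ to $1$ and kills $c_l,h_l$ for $l\ne k$, and again the two sides agree.

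As $s\downarrow0$, the quotient $(g(u(1+sy))-g(u))/s$ tends to $f(u)y$, uniformly for $u>0$ and $0\le y\le\|h\|$. Hence $X$ is the norm limit of $(g(-\log\widehat a_s)-g(-\log\widehat a_0))/s$. All these elements lie in one commutative $C^*$-algebra, on which $\sigma$ is linear. By \eqref{E-represent},
$$\sigma(g(-\log\widehat a_s))=\int_0^\infty\frac{f(u)}{u}\big(m-\rk(a_s^{1/u})\big)\,du.$$
Since $\rk(a_s^{1/u})=r_{1/u}(E(sh/u))$, dominated convergence gives \eqref{E-formula}.

By Lemma~\ref{L-derivative}, the right side of \eqref{E-formula} is additive in $h$, and it involves $\sigma$ only through $\rk$. Passing from $X$ to $D_\lambda X$ replaces $f(u)$ by $f(\lambda u)$. So for $\lambda\ge1$,
$$\sigma(D_\lambda X)=\lambda\int_0^\infty f(u)\,\kappa_{\lambda/u}(h)\,\frac{du}{u^2}\le\lambda\sigma(X).$$

Step 2. Fix $a\in M_m(\cA)_+$ and $\psi\in C_c((0,1))_+$, and consider the cone $\mathcal C=\psi(\widehat a)M_m(\cS)_+\psi(\widehat a)$. Choose $\psi_1\in C_c((0,1))$ with $0\le\psi_1\le1$ and $\psi_1\psi=\psi$. Each $X\in\mathcal C$ has a positive representative with $\psi_1(a^{1/t})X(t)=X(t)$ for all $t$. There is a constant $K$ such that $\psi_1(a^{1/t})\psi_1(a^{1/t'})=0$ whenever $t'/t>K$.

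Given $\delta$, choose $q\ge2$ with $e^{\delta q}>K$. Then $\Psi_j(X)$ has the form considered in Step 1, with $f=f_\delta$, $t_k=t_{j,k}$, $c_k=\psi_1(a^{1/t_k})$ and $h_k=X(t_k)$. Apply Lemma~\ref{L-sampling}(1) to $\sigma$ and to $\sigma\circ D_\lambda$. It follows that on $\mathcal C$ the function $\sigma$ is additive, depends only on $\rk$, and satisfies $\sigma\circ D_\lambda\le\lambda\sigma$.

Step 3. Let $X,Y\in M_n(\cJ)_+$, $Z=X+Y$ and $\eps>0$. The matrices $\widehat a-\widehat a^{\,2}$ generate $\cJ$, and the set of them is closed under $\oplus$. So $(Z-\eps)_+\preceq_\rC\widehat a-\widehat a^{\,2}$ for some $a$. Lemma~\ref{L-Rordam} gives an additive map $x\mapsto vxv^*$, preserving every quasitrace, from $\her((Z-2\eps)_+)_+$ into $\her((\widehat a-\widehat a^{\,2}-\delta)_+)_+$ for some $\delta>0$. The latter cone lies in one of the cones of Step 2. Thus the three conclusions hold on $\her((Z-2\eps)_+)_+$. As $\eps\to0$, both $X$ and $Y$ are norm limits of elements of these cones, and continuity finishes the proof.
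\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
(2). Let $\sigma$ represent $\rk$, as in Lemma~\ref{L-represent}. By Lemma~\ref{L-ideal} we can write $\sigma=\sigma_1+\sigma_0$ as in \eqref{E-split}. The trace $\sigma_1\circ D_\lambda$ is the canonical extension of $(\sigma\circ D_\lambda)|_\cJ$, so $\sigma_1\circ D_\lambda\le\lambda\sigma_1$ for $\lambda>1$. Hence
$$\frac{\lambda\sigma_1-\sigma_1\circ D_\lambda}{\lambda-1}$$
is a positive trace on $\cS$ with value $\sigma_1(1)$ at $1$. Let $\tau'$ be a cluster point of these traces as $\lambda\downarrow1$. The function
$$u\mapsto\frac{\lambda(1-u)_+-(1-\lambda u)_+}{\lambda-1}$$
takes values in $[0,1]$, equals $1$ on $[0,1/\lambda]$, and vanishes on $[1,\infty]$. So $\rk_{\tau'}(a)=\mu_{\sigma_1,a}([0,1))$. Since $\sigma_0$ vanishes on $\cJ$, also $\rk_{\sigma_0}(a)=\mu_{\sigma_0,a}([0,1))$. The quasitrace $\tau=\tau'+\sigma_0$ is normalized and linear on $\cJ$, and $\rk_\tau=\rk$ by \eqref{E-represent}.

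(1) and (3). Lemma~\ref{L-sufficient} gives the ``if'' part of (1). Let $\tau$ be any normalized quasitrace with $\rk_\tau\in\Pb(\cA)$. Define a normalized quasitrace by $\sigma(X)=\int_1^\infty\tau(D_\theta X)\,\theta^{-2}d\theta$. By \eqref{E-measure},
$$\mu_{\sigma,a}([0,u))=\int_1^\infty\mu_{\tau,a}([0,u/\theta))\,\frac{d\theta}{\theta^2}=\frac1u\int_0^u\mu_{\tau,a}([0,y))\,dy=\rk_\tau(a^{1/u}).$$
Thus $\sigma$ represents $\rk_\tau$. Furthermore, as $\lambda\downarrow1$,
$$\frac{\lambda\sigma(X)-\sigma(D_\lambda X)}{\lambda-1}=\frac{\lambda}{\lambda-1}\int_1^\lambda\tau(D_\theta X)\,\frac{d\theta}{\theta^2}\longrightarrow\tau(X).$$
Lemma~\ref{L-ideal} now shows that $\tau$ is linear on $\cJ$ and that $\tau|_\cJ$ depends only on $\rk_\tau$. The integral in \eqref{E-measure} is independent of $\theta$ exactly when $\mu_{\tau,a}((0,\infty))=0$. This gives the rest of (3).

(4). The map takes values in $\Pb(\cA)$ by Lemmas~\ref{L-polynomial} and \ref{L-sufficient}. By (1)--(3) and Proposition~\ref{P-power}, after scaling, the additive order-preserving maps $\rW_\rP(\cA)\to\Rb_{\ge0}$ are exactly the $\rk_{\tau_0}$ with $\tau_0$ a quasitrace vanishing on $\cJ$. Surjectivity follows from this, (2) and \eqref{E-split}. If $\rk=\rk_{\tau_1}+\omega$ and $\omega=\rk_{\tau_0}$, then $\rk=\rk_{\tau_1+\tau_0}$. By (3), $\rk$ determines $\tau_1$, and hence also $\omega$.
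\end{proof}

Under a mild comparison hypothesis the tracial states of $\cA$ itself suffice. For a tracial state $\nu$ of $\cA$ and $t\ge1$ put
$$\rho_{\nu,t}(A)=\frac1{2t}\,\nu\big(\log(1+e^{2t}A^*A)\big).$$
The second hypothesis below holds for exact $C^*$-algebras with finite radius of comparison, since their quasitraces are traces \cite{Haagerup}.

\begin{corollary} \label{C-FK}
Assume that $\cA$ is commutative, or that there is an $r>0$ such that $a\preceq_\rC b$ whenever $d_\nu(a)+r<d_\nu(b)$ for all tracial states $\nu$. Then, with closures taken for pointwise convergence,
$$\Pb(\cA)=\bigcap_{T\ge1}\overline{{\rm conv}}\,\{\rho_{\nu,t}\mid\nu\text{ a tracial state of }\cA,\ t\ge T\}.$$
\end{corollary}
\begin{proof}
Denote the right side by $K$; it is compact and convex. Any net of convex combinations of the functionals $x\mapsto\nu(x(t))$, along which the parameters $t$ tend to infinity, clusters at a tracial state of $\cA_\infty$. So $K\subseteq\Pb(\cA)$ by Theorem~\ref{T-main}(1).

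Suppose that $\rk_\tau\in\Pb(\cA)\setminus K$, and extend $\tau$ to $\cA_\infty$. Separate $\rk_\tau$ from $K$ by an affine functional with integer coefficients. This gives $A,B\in M_m(\cA)$ with $\rk_\tau(A)>\rk_\tau(B)$, and $\rho(A)<\rho(B)$ for all $\rho\in K$. Let $x(t)=(2t)^{-1}\log(1+e^{2t}A^*A)$, and define $y(t)$ likewise from $B$. By compactness there is a $\beta>0$ such that $\nu(x(t))+\beta<\nu(y(t))$ for all large $t$ and all $\nu$.

If $\cA$ is commutative, then $\tau$ is linear, and the sum of the diagonal entries of $y(t)-x(t)$ is positive for large $t$. So $\tau(x)\le\tau(y)$, a contradiction.

In the other case put $x_n=\bigoplus_{j\ge0}(x-j/n)_+$, which is a finite sum, and define $y_n$ likewise. Comparing spectral measures gives
$$d_\nu(x_n(t))\le n\nu(x(t))+m,\qquad d_\nu((y_n(t)-1/n)_+)\ge n\nu(y(t))-m.$$
If $n\beta>r+2m$, the hypothesis and Lemma~\ref{L-infty}(2) yield $x_n\preceq_\rC y_n$. Then $n\tau(x)\le d_\tau(x_n)\le d_\tau(y_n)\le n\tau(y)+m$. Letting $n\to\infty$ gives the same contradiction.
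\end{proof}

\begin{example} \label{E-question}
Question 5.9 of \cite{HL} concerns functions $\varphi:M(\cA)_+\to\Rb_{\ge0}$ with the following properties: $\varphi$ is order-preserving, additive for $\oplus$ and invariant under positive scalars, $\varphi(0)=0$, $\varphi(1)=1$, $\varphi(|A|)=\varphi(|A^*|)$, and $\varphi(a^\theta)$ is continuous in $\theta$. It asks whether $A\mapsto\varphi(|A|)$ must lie in $\Pb(\cA)$.

Let $\nu$ be a normalized quasitrace on $\cB$, let $\cA=C([0,1],\cB)$, and let $\iota\in\cA$ be given by $\iota(s)=s1$. For a free ultrafilter $\cU$ on $\Nb$, put
$$\tau(X)=\lim_{k\to\cU}\nu\big(X(k)(e^{-k})\big).$$
This is a normalized quasitrace on $\cS$. Let $g:[0,\infty]\to[0,1]$ be continuous and nonincreasing, with $g(0)=1$ and $g(\infty)=0$. Then $\varphi(a)=\tau(g(-\log\widehat a))$ has all the listed properties; it is order-preserving by the first sentence of Remark~\ref{R-powers}. We have $\varphi(\iota^\theta)=g(\theta)$. By \eqref{E-Frobenius}, any nonconvex $g$ answers the question negatively, already for $\cB=\Cb$.

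Requiring in addition that $\varphi(a^\theta)$ be convex in $\theta$ does not repair the statement. This requirement is met for $g(u)=(1-u)_+$, in which case $\varphi=\rk_\tau$. Since
$$\tau\big((\widehat\iota-\widehat\iota^{\,2})b\big)=(e^{-1}-e^{-2})\,\nu(b)\qquad(b\in M(\cB)_+),$$
Theorem~\ref{T-main}(1) shows that $\rk_\tau\in\Pb(\cA)$ if and only if $\nu$ is a trace. By \cite{OpenAI} there is a $\cB$ with a normalized quasitrace but no tracial state. This is our only use of that result.
\end{example}

\section{Sylvester rank functions and dimension functions} \label{S-dimension}

Here we decide for which $\cA$ the inclusion $\DF(\cA)\subseteq\Pb(\cA)$ is an equality. A convex set is called finite-dimensional if its linear span is; this includes the empty set.

\begin{theorem} \label{T-dimension}
The following are equivalent:
\begin{enumerate}
\item $\Pb(\cA)=\DF(\cA)$;
\item $\DF(\cA)=\LDF(\cA)$;
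\item $\Pb(\cA)=\LDF(\cA)$;
\item $\DF(\cA)$ is finite-dimensional;
\item $\Pb(\cA)$ is finite-dimensional.
\end{enumerate}
\end{theorem}

De Silva \cite{DeSilva} showed that (2) holds when the radius of comparison is finite and there are only finitely many extreme normalized quasitraces. Our proof rests on two lemmas.

\begin{lemma} \label{L-finite}
If $\DF(\cA)=\LDF(\cA)$, then this set is finite-dimensional.
\end{lemma}
\begin{proof}
Suppose not. By the Krein--Milman theorem it has distinct extreme points $d_{\tau_k}$, $k\ge1$. Let $d_{\tau_0}$ be a cluster point of this sequence. Put $\tau=\sum_{k\ge0}2^{-k-1}\tau_k$, and fix a free ultrafilter $\cU$. The quotient $\cM$ of $\ell^\infty(\Nb,\cA)$ by $\{(x_n):\lim_\cU\tau(x_n^*x_n)=0\}$ is a finite $AW^*$-algebra \cite[Proposition 4.2]{Haagerup}. Each $\lim_\cU\tau_k$ descends to $\cM$. Restriction to the center is an affine bijection from the quasitraces on a finite $AW^*$-algebra onto the positive functionals on its center \cite[Section II.1]{BH}. Let $m_k$ be the state of the center which corresponds to $\lim_\cU\tau_k$.

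Let $k\ne l$ be positive integers. Then $m_k\wedge m_l$ induces a quasitrace $\nu$ on $\cA$ such that $\tau_k-\nu$ and $\tau_l-\nu$ are quasitraces. By extremality $\nu=\nu(1)\tau_k=\nu(1)\tau_l$, whence $m_k\wedge m_l=0$. It follows that $\sum_{k\ge1}\|m_k\wedge m_0\|\le1$.

Now $\|m_k\wedge m_0\|$ is the infimum of $m_0(z)+m_k(1-z)$ over central $0\le z\le1$. Lift a nearly optimal $z$ to a sequence of positive contractions, and pick a suitable term. In this way we find $0\le x_k\le1$ in $\cA$ with
$$\sum_{k\ge1}\big(\tau_0(x_k)+\tau_k(1-x_k)\big)<\infty.$$
Put $y_j=\sum_{k\ge j}2^{-k}(x_k-1/2)_+$. Lower semicontinuity gives $d_{\tau_0}(y_j)\le2\sum_{k\ge j}\tau_0(x_k)$, which is less than $1$ for large $j$. But $d_{\tau_k}(y_j)\ge1-2\tau_k(1-x_k)$ for $k\ge j$. So the cluster point satisfies $d_{\tau_0}(y_j)=1$, a contradiction.
\end{proof}

\begin{lemma} \label{L-orthogonal}
Suppose that $\Pb(\cA)\ne\LDF(\cA)$. Then there are $\beta>0$, $m\in\Nb$ and pairwise orthogonal positive contractions $c_k\in M_m(\cA)$ such that $nN_{1/2}(c_k)\not\le n'\langle1\rangle$ whenever $1\le n\le k$ and $0\le n'<\beta n$.
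\end{lemma}
\begin{proof}
By Proposition~\ref{P-HL} there are $\rk\in\Pb(\cA)$, $a\in M_m(\cA)_+$ and $\beta>0$ with $\rk(a)\ge\rk((a-\eps)_+)+\beta$ for all $\eps>0$. Fix $k$ and $\eps$, and put $b=\min(a,\eps-a)_+$. As $a\preceq_1b\oplus(a-\eps/3)_+$, we have $\rk(b)\ge\beta$. By Lemma~\ref{L-comparison}, $n\langle b\rangle\le n'\langle1\rangle$ then implies $n'\ge\beta n$. By Lemma~\ref{L-Rordam} there is a $0<\gamma<\eps/2$ such that $nN_\gamma(b)\not\le n'\langle1\rangle$ for the finitely many pairs with $n\le k$ and $n'<\beta n$.

Let $c_k=h(a)$, where $0\le h\le1$ is continuous, equals $1$ on $[\gamma,\eps-\gamma]$, and vanishes outside $(\gamma/2,\eps)$. Then $N_{1/2}(c_k)\ge N_\gamma(b)$. Construct $c_{k+1}$ in the same way, with $\gamma/2$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-dimension}]
By Lemma~\ref{L-finite}, (3) implies all the other conditions. Assume that (3) fails, and take $\beta,m,c_k$ from Lemma~\ref{L-orthogonal}. We show that the others fail.

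Partition $\Nb$ into infinite sets $I_1,I_2,\dots$, and put $b_j=\sum_{k\in I_j}2^{-k}c_k$. Lemma~\ref{L-states}(2) gives $d_j\in\DF(\cA)$ with $d_j(b_j)\ge\beta$. By orthogonality, $\sum_jd(b_j)\le m$ for every $d\in\DF(\cA)$. If the compact set $\DF(\cA)$ were finite-dimensional, $d(b_j)$ would tend to $0$ uniformly in $d$. So (4) and (5) fail. A cluster point $d$ of $(d_j)$ satisfies $d(\sum_{i\ge j}b_i)\ge\beta$ for all $j$, while $\sum_{i\ge j}d(b_i)\to0$. Thus $d$ is not lower semicontinuous, and (2) fails.

It remains to treat (1). Let $c(t)=c_{\lfloor t\rfloor}$. By Lemma~\ref{L-states}(2), some state of $\rW_\infty$ is at least $\beta$ on $t\mapsto N_{1/2}(c(t))$. Lemma~\ref{L-infty}(1) then gives a normalized quasitrace $\sigma$ on $\cA_\infty$ with $d_\sigma(c)\ge\beta$, and hence $\sigma(c)>0$. Define normalized quasitraces on $\cS$ by
$$\tau_j(X)=\sigma\big(t\mapsto X(2^j\lfloor t\rfloor^2)\big)\qquad(j\ge0).$$
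Let $\tau$ be a cluster point of their Ces\`aro means. As $\tau_{j+1}\circ D_2=\tau_j$, we have $\tau\circ D_2=\tau$, and so $\tau(\widehat a-\widehat a^{\,2})=0$ for all $a$. Therefore $\tau$ vanishes on $\cJ$ and $\rk_\tau(a)=\tau(\widehat a)$. By Theorem~\ref{T-main}, $\rk_\tau\in\Pb(\cA)$.

The matrices $a=\sum_ke^{-k}c_k$ and $b=\sum_ke^{-k^3}c_k$ are Cuntz equivalent. For all $s\ge1$ and all $k$,
$$a^{1/s}-b^{1/s}\ge(e^{-k/s}-e^{-k^3/s})\,c_k.$$
At $s=2^jk^2$ the coefficient tends to $1$ as $k\to\infty$. Since $\widehat a$ and $\widehat b$ commute, $\tau_j(\widehat a)-\tau_j(\widehat b)\ge\sigma(c)$ for every $j$. Hence $\rk_\tau(a)>\rk_\tau(b)$, and $\rk_\tau\notin\DF(\cA)$.
\end{proof}

Hung and Li also define a Malcolmson semigroup $\rV_\rM(\cA)$ of finitely presented modules. They construct an isomorphism $\Phi$ from its Grothendieck group onto that of $\rW_\rM(\cA)$, which sends the class of $\cA^m/\cA^nA$ to $m[1]-[A]$ \cite[Theorem 6.2]{HL}. For von Neumann regular rings it comes from an isomorphism of the semigroups \cite[Theorem 6.7]{HL}. For $C^*$-algebras this can happen only under the conditions of Theorem~\ref{T-dimension}.

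\begin{corollary} \label{C-lift}
If $\DF(\cA)$ is infinite-dimensional, then $\Phi$ is not induced by any map $\rV_\rM(\cA)\to\rW_\rM(\cA)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{T-dimension} and Proposition~\ref{P-HL}, there are $\rk'\le\rk$ in $\Pb(\cA)$ and $a\in M_m(\cA)_+$ with $\rk'(a)<\rk(a)$. If $m[1]-[a]=[B]$ for a matrix $B$, then $\rk'(B)>\rk(B)$, which is impossible.
\end{proof}

\appendix

\section{Thompson's conjecture for $C^*$-algebras} \label{S-Thompson}

This appendix supplies the passage between sums and products used in Lemmas~\ref{L-sufficient} and \ref{L-derivative}.

\begin{theorem} \label{T-Thompson}
Let $\cB$ be a unital $C^*$-algebra, and let $u,v,w$ range over its unitaries.
\begin{enumerate}
\item For self-adjoint $a,b\in\cB$, the element $e^{a+b}$ is a norm limit of elements $ue^ave^bw$.
\item For invertible $x,y\in\cB$, the element $\log|xy|$ is a norm limit of elements $u(\log|x|)u^*+v(\log|y|)v^*$.
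\end{enumerate}
\end{theorem}

Part (1) comes from the monodromy of a Fuchsian equation, and part (2) from the inverse Riemann--Hilbert problem. Linking additive and multiplicative problems by monodromy is a familiar idea for complex matrices; see for instance \cite{Boalch}. We need the spectral factorization of Wiener and Masani \cite{WM} and Devinatz \cite{Devinatz}. The factor has to take values in $\cB$, so we give a proof.

\begin{lemma} \label{L-factor}
Let $P:\Tb\to\cB$ be smooth, with positive invertible values. Then $P=G^*G$, where $G$ and $G^{-1}$ are smooth functions $\Tb\to\cB$ which extend holomorphically to the unit disc.
\end{lemma}
\begin{proof}
Call a smooth function {\it analytic} if its negative Fourier coefficients vanish. Let $T_P$ be the compression of multiplication by $P$ to the Hilbert module $\ell^2(\Zb_{\ge0},\cB)\subseteq\ell^2(\Zb,\cB)$. It is positive and invertible. Put $\xi=T_P^{-1}1$. Rotating $\xi$ amounts to rotating $P$, so the rotates of $\xi$ depend smoothly on the angle. Hence the Fourier coefficients of $\xi$ decay rapidly, and $\xi$ is smooth and analytic.

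The equation $T_P\xi=1$ shows that $\xi^*P$ is analytic. So $\xi^*P\xi$ is analytic and self-adjoint, and therefore constant. Its value is the positive invertible element $p=\langle T_P^{-1}1,1\rangle$. The functions $F=\xi p^{-1/2}$ and $G=F^*P$ are analytic, and $GF=1$.

Carry out this construction for $(1-r)+rP$, with $0\le r\le1$. Then $\xi$ and its second derivative depend continuously on $r$ in the module norm, so $\xi$ depends continuously on $r$ in the supremum norm. Thus $FG$ is a continuous path of idempotents in $C(\Tb,\cB)$ starting at $1$, and it is identically $1$. Hence $G=F^{-1}$, and $F^*PF=1$ gives $P=G^*G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Thompson}]
(1). Let $Y$ be an invertible solution of
$$Y'(z)=\frac1{\pi i}\Big(\frac az+\frac b{z-1}\Big)Y(z)$$
on the plane slit along the downward vertical rays from $0$ and $1$. Put $T(z,z')=Y(z)Y(z')^{-1}$. The coefficient is skew-adjoint on the real axis. So $T(z,z')$ is unitary when $z,z'$ lie in the same component of $\Rb\setminus\{0,1\}$.

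On the half circle $z=re^{i\phi}$, $0\le\phi\le\pi$, the equation reads
$$\frac{dY}{d\phi}=\frac1\pi\Big(a+\frac z{z-1}\,b\Big)Y.$$
Hence $T(-r,r)$ tends to $e^a$ as $r\to0$, and to $e^{a+b}$ as $r\to\infty$. In the same way $T(1-r,1+r)\to e^b$ as $r\to0$. Now let $r\to0$ and $R\to\infty$ in
$$T(-R,R)=T(-R,-r)\,T(-r,r)\,T(r,1-r)\,T(1-r,1+r)\,T(1+r,R).$$

(2). Put $g_0=1$, $g_1=y$, $g_2=xy$, $g_3=1$, and $a_j=\log|g_jg_{j-1}^{-1}|$. Then $a_1=\log|y|$ and $a_2=\log|x|$, while $a_3$ is unitarily conjugate to $-\log|xy|$. It suffices to find unitaries $u_j$ for which $\sum_ju_ja_ju_j^*$ is arbitrarily small.

Fix disjoint closed arcs $I_1,I_2,I_3\subseteq\Tb$ in counterclockwise order, with midpoints $z_j$. For small $\eta>0$, take a smooth $\chi_j:\Tb\to[0,1]$ which on $I_j$ increases from $0$ to $1$, all of the increase taking place within distance $\eta$ of $z_j$. Define $P=g_{j-1}^*e^{2\chi_ja_j}g_{j-1}$ on $I_j$, and $P=g_j^*g_j$ on the gap following $I_j$. Then $P$ is smooth. Write $P=G^*G$ as in Lemma~\ref{L-factor}. By the maximum principle, $G$ and $G^{-1}$ are bounded on the disc independently of $\eta$.

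Let $h_j$ be a scalar function, holomorphic in the disc and continuous on its closure, with real part $\chi_j$ on $\Tb$. Put
$$H_j=G\,g_{j-1}^{-1}e^{-h_ja_j}.$$
Since $0\le{\rm Re}\,h_j\le1$, the functions $H_j^{\pm1}$ are bounded independently of $\eta$. On $I_j$ the function $H_j$ is unitary. So the reflection $H_j(z)=(H_j(1/\bar z)^*)^{-1}$ extends it holomorphically to a fixed neighbourhood of $z_j$, again with a bound independent of $\eta$. Put $u_j=H_j(z_j)$. Cauchy's estimate gives $\|H_j(z)-u_j\|=O(\eta)$ for $|z-z_j|\le\eta$.

Let a dot denote the derivative in the angle $\phi$. Cauchy's theorem gives $\int_0^{2\pi}\dot GG^{-1}d\phi=0$. The self-adjoint part of $\dot GG^{-1}$ is $\frac12(G^*)^{-1}\dot PG^{-1}$. It vanishes on the gaps. On $I_j$ it equals $\dot\chi_jV_ja_jV_j^*$, where $V_j$ is the unitary
$$V_j=Gg_{j-1}^{-1}e^{-\chi_ja_j}=H_je^{i({\rm Im}\,h_j)a_j}.$$
As $V_ja_jV_j^*=H_ja_jH_j^*$, we conclude that
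$$0=\sum_{j=1}^3\int_{I_j}\dot\chi_j\,H_ja_jH_j^*\,d\phi=\sum_{j=1}^3u_ja_ju_j^*+O(\eta).$$
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} A. Alekseev, E. Meinrenken, and C. Woodward. Linearization of Poisson actions and singular values of matrix products. {\it Ann. Inst. Fourier} {\bf 51} (2001), 1691--1717.

\bibitem{AABPV} R. Antoine, P. Ara, J. Bosa, F. Perera, and E. Vilalta. The Cuntz semigroup of a ring. arXiv:2307.07266.

\bibitem{BCDL} H. Bercovici, B. Collins, K. Dykema, and W. S. Li. Characterization of singular numbers of products of operators in matrix algebras and finite von Neumann algebras. arXiv:1306.6434.

\bibitem{BH} B. Blackadar and D. Handelman. Dimension functions and traces on $C^*$-algebras. {\it J. Funct. Anal.} {\bf 45} (1982), 297--340.

\bibitem{BR} B. Blackadar and M. R{\o}rdam. Extending states on preordered semigroups and the existence of quasitraces on $C^*$-algebras. {\it J. Algebra} {\bf 152} (1992), 240--247.

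\bibitem{Boalch} P. Boalch. Stokes matrices, Poisson Lie groups and Frobenius manifolds. {\it Invent. Math.} {\bf 146} (2001), 479--506.

\bibitem{Cuntz} J. Cuntz. Dimension functions on simple $C^*$-algebras. {\it Math. Ann.} {\bf 233} (1978), 145--153.

\bibitem{DeSilva} K. De Silva. A note on two conjectures on dimension functions of $C^*$-algebras. Preprint, 2016.

\bibitem{Devinatz} A. Devinatz. The factorization of operator valued functions. {\it Ann. of Math. (2)} {\bf 73} (1961), 458--495.

\bibitem{FK} B. Fuglede and R. V. Kadison. Determinant theory in finite factors. {\it Ann. of Math. (2)} {\bf 55} (1952), 520--530.

\bibitem{Haagerup} U. Haagerup. Quasitraces on exact $C^*$-algebras are traces. {\it C. R. Math. Acad. Sci. Soc. R. Can.} {\bf 36} (2014), 67--92. arXiv:1403.7653.

\bibitem{HL} T. F. Hung and H. Li. Malcolmson semigroups. arXiv:2201.01432, version of January 2023.

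\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez. On the space of Sylvester matrix rank functions. arXiv:2012.15844.

\bibitem{Klyachko} A. Klyachko. Random walks on symmetric spaces and inequalities for matrix spectra. {\it Linear Algebra Appl.} {\bf 319} (2000), 37--59.

\bibitem{LZ} Z. Liu and T. Zhang. The space of dimension functions on a $C^*$-algebra. arXiv:2611.12518.

\bibitem{Malcolmson} P. Malcolmson. Determining homomorphisms to skew fields. {\it J. Algebra} {\bf 64} (1980), 399--413.

\bibitem{OpenAI} OpenAI. A counterexample to Kaplansky's quasitrace conjecture and failure of tensor-product stable finiteness. Preprint, September 2026, github.com/openai/math.

\bibitem{Rordam} M. R{\o}rdam. On the structure of simple $C^*$-algebras tensored with a UHF-algebra. II. {\it J. Funct. Anal.} {\bf 107} (1992), 255--269.

\bibitem{WM} N. Wiener and P. Masani. The prediction theory of multivariate stochastic processes. I. {\it Acta Math.} {\bf 98} (1957), 111--150.

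\end{thebibliography}

\end{document}
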